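\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{ques}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ddbar}{\partial\bar\partial}
\newcommand{\dbar}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\inner}[1]{\langle#1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Regularization and the $L^2$-Estimate Property for $(n,1)$-Forms]{A Sharp Regularization Theorem for the $L^2$-Estimate Property for $(n,1)$-Forms}
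\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a singular Nakano semi-positive metric, defined by optimal $L^2$-estimates for $(n,1)$-forms, is an increasing limit of smooth Nakano positive metrics outside a hypersurface, on every relatively compact open subset of a Stein manifold. This answers a question of Inayama--Matsumura in the Stein case. No hypersurface is needed if the Lelong numbers of the determinant are less than $1$, and this bound is sharp. We also construct a metric with an isolated singularity that has no smooth Nakano semi-positive approximation, even in the sense of $L^1_{\loc}$ convergence of the dual metrics.
\end{abstract}

\maketitle

\section{Introduction}

Many arguments with singular Hermitian metrics are first carried out for smooth metrics and then passed to a limit. It is therefore important to know which positivity notions survive regularization. Let $h$ be a singular Hermitian metric on a holomorphic vector bundle $E$ of rank $r$ over a connected complex manifold $X$ of dimension $n$. It is \textit{Griffiths semi-positive} if local holomorphic sections of $E^*$ have plurisubharmonic squared norms. In that case $\varphi_h:=-\log\det h$ is plurisubharmonic, and $h$ is locally an increasing limit of smooth Griffiths semi-positive metrics (\cite{BP08,Rau15}). We write $\nu(h,x)$ for the Lelong number of $\varphi_h$ at $x$, normalized so that $\log|z|^2$ has Lelong number $1$ at $0$.

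Deng--Ning--Wang--Zhou \cite{DNWZ} characterized smooth Nakano semi-positive metrics by an $L^2$-estimate, and Inayama \cite{Ina} used this as a definition for singular metrics. We need only its local form.

\begin{definition}
A singular Hermitian metric $h$ over a domain $D\subset\CC^n$ has the \textbf{optimal $L^2$-estimate property for $(n,1)$-forms} if the following holds. For every Stein $U\Subset D$, every smooth strictly plurisubharmonic $\psi$ on $U$ and every $\dbar$-closed $E$-valued $(0,1)$-form $\alpha$, one can solve $\dbar u=\alpha$ with
\[
\int_U|u|_h^2e^{-\psi}dV\le\int_U|\alpha|^2_{\psi,h}e^{-\psi}dV
\]
whenever the right side is finite. Here $|\cdot|_{\psi,h}$ is the norm given by $i\ddbar\psi$ and $h$, and the factor $dz_1\wedge\dots\wedge dz_n$ is suppressed. A metric on $X$ is \textbf{Nakano semi-positive} if it is Griffiths semi-positive and has this property near every point.
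\end{definition}

\begin{remark}
\begin{enumerate}
\item Liu \cite{Liu} proved that convolution of the dual metric preserves the corresponding property for $(1,n)$-forms. This gives smooth dual Nakano semi-positive metrics $h_j$ with $h_j^*\to h^*$ in $L^1_\loc$. Liu--Zhang \cite{LZ} treated $(p,n)$-forms and obtained increasing sequences.
\item Matsumura \cite{Mat} used that method to deduce Griffiths semi-positivity, up to a null set, from estimates for $(n,n)$-forms and local integrability of $h^*$.
\item The method rests on an inequality that is linear in $h^*$, which is not available for $(n,1)$-forms when $n\ge2$. Hosono \cite[Theorem 1.2]{Hos} gave a metric, flat outside a line, whose standard regularizations have no uniform lower bound on their Nakano curvature.
\item Nakano positivity can also be defined through smooth approximation, following de Cataldo \cite{deC}. Inayama--Matsumura \cite[Theorem 1.2]{IM} proved that approximation outside analytic subsets implies the $L^2$-estimates, and asked about the converse. See \cite{Zha} for continuous metrics on line bundles.
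\end{enumerate}
\end{remark}

These results leave open the $(n,1)$-counterpart of Liu's theorem.

\begin{ques}[{cf.\ \cite[Section 7]{Ina}, \cite{IM}}]\label{Q}
Can every Nakano semi-positive singular Hermitian metric be approximated locally by smooth Nakano semi-positive metrics? Is this possible at least outside an analytic subset?
\end{ques}

We show that the first answer is no and the second is yes. We write $h_j\nearrow h$ if the dual metrics decrease to $h^*$ at every point.

\begin{theorem}\label{A}
Let $h$ be a Nakano semi-positive singular Hermitian metric on a holomorphic vector bundle over a Stein manifold $X$, and let $U\Subset X$ be open.
\begin{enumerate}
\item If $\nu(h,x)<1$ for all $x\in\overline U$, there are smooth Nakano positive metrics $h_j\nearrow h$ on $U$.
\item In general, there are a holomorphic function $f\not\equiv0$ on $X$ and smooth Nakano positive metrics $h_j\nearrow h$ on $U\setminus\{f=0\}$.
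\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
On a Stein manifold, a Griffiths semi-positive metric is Nakano semi-positive if and only if it is so in the sense of approximations of \cite{IM}. On any manifold, a Nakano semi-positive metric satisfies the optimal estimates for $(n,q)$-forms, for all $q\ge1$, on every trivializing Stein coordinate domain. Tensor products of Nakano semi-positive metrics are Nakano semi-positive.
\end{corollary}

The strict inequality in Theorem \ref{A}(1) is sharp. Hosono's metric shows this in the smallest possible dimension and rank: the failure he found for the standard regularization occurs for every increasing one.

\begin{theorem}\label{B}
On $\CC^2_{z,w}$ consider the rank two metric
\[
|v|_h^2=|v_1/w|^2+|v_2-zv_1/w|^2 .
\]
It is Nakano semi-positive and $\varphi_h=\log|w|^2$. On no neighborhood of $0$ are there smooth metrics $h_j\nearrow h$ whose Nakano curvatures are uniformly bounded below.
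\end{theorem}

Giving up monotonicity does not restore approximation in general.

\begin{theorem}\label{C}
Identify $\CC^3$ with the symmetric $2\times2$ matrices $Z$, with the Hilbert--Schmidt norm, and set
\[
P=ZZ^*+|Z|^{22}I,\qquad h=e^{-|Z|^2}(\det P)^{-1/16}P^{-1}.
\]
Then $h$ is Nakano semi-positive near $0$, locally integrable, and smooth outside $0$. On no neighborhood of $0$ are there smooth Nakano semi-positive metrics $h_j$ with $h_j^*\to h^*$ in $L^1_\loc$.
\end{theorem}

We do not treat global approximation on non-Stein manifolds, nor decide whether an example as in Theorem \ref{C} exists in dimension two.

For Theorem \ref{A} we convolve $h$ itself with a kernel that decays so slowly that, among holomorphic sections, only the constants carry mass near its center. The curvature computation is the one behind Berndtsson's direct image theorem \cite{Ber} and the matrix-valued Pr\'ekopa theorem \cite{Rau13,CE}. The new ingredient is Lemma \ref{lem loc}, which replaces holomorphic sections by constants in H\"ormander's inequality. Theorems \ref{B} and \ref{C} are proved by rescaling a hypothetical approximation.

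Section \ref{s2} collects preliminaries. Section \ref{s3} proves Theorem \ref{A} and Corollary \ref{cor}. Sections \ref{s4} and \ref{s5} prove Theorems \ref{B} and \ref{C}.

\section{Preliminaries}\label{s2}

We write $|v|_h^2=v^*hv$, so the dual metric is $\xi\mapsto\xi h^{-1}\xi^*$ on row vectors. We put $B_\rho=B(0,\rho)$. Throughout, $\chi$ is a smooth radial function supported in $B_1$, with $0\le\chi\le1$ and $\chi=1$ on $B_{1/2}$.

\subsection{$L^2$-estimates and integrability}
Applied to $\alpha=\dbar\phi$, the optimal estimate gives the following on every small ball $B$. If $\phi$ is smooth on $\overline B$ and $\psi$ is smooth and strictly plurisubharmonic near $\overline B$, there is a holomorphic $F$ on $B$ with
\begin{equation}\label{P}
\int_B|\phi-F|_h^2e^{-\psi}dV\le\int_B|\dbar\phi|^2_{\psi,h}e^{-\psi}dV.
\end{equation}
For smooth Nakano semi-positive metrics this is the H\"ormander--Demailly estimate. It then holds on all Stein domains, and also with an additional singular plurisubharmonic weight \cite[Chapter VIII]{Dem}.

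\begin{lemma}[{\cite[Theorem 1.2]{IM}}]\label{lem IM}
Let $h$ be Griffiths semi-positive. Suppose that on every relatively compact open set, outside a proper analytic subset, $h$ is an increasing limit of smooth Nakano semi-positive metrics. Then $h$ satisfies the optimal estimates for $(n,q)$-forms, $q\ge1$, on every trivializing Stein coordinate domain.
\end{lemma}

\begin{lemma}[Uniform Skoda theorem, \cite{Zer}]\label{lem Skoda}
Let $\mathcal F$ be a family of plurisubharmonic functions that is compact in $L^1_\loc$. If their Lelong numbers on a compact set $S$ are at most $\nu'<1$, then $\sup_{u\in\mathcal F}\int_Se^{-u}dV<\infty$.
\end{lemma}

A Griffiths semi-positive metric satisfies $cI\le h\le Ce^{-\varphi_h}I$ locally, because $h^{-1}$ is locally bounded.

\begin{lemma}\label{lem M}
Let $h$ be Griffiths semi-positive on $D\subset\CC^n$ and let $f$ be holomorphic. Assume either that $f=1$ and $\nu(h,\cdot)<1$, or that $|f|^2e^{-2n\varphi_h}\in L^1_\loc$. Then every point has a neighborhood $V$ such that, for some $\gamma\in(0,1)$,
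\begin{equation}\label{M}
\sup_{z\in V}\int_V|f(w)|^2\tr h(w)\,|w-z|^{2-2n-6\gamma}dV(w)<\infty.
\end{equation}
\end{lemma}

\begin{proof}
In the second case $|f|^2\tr h\in L^{2n}_\loc$, and H\"older's inequality gives \eqref{M} for $\gamma<1/6$.

In the first case fix $x$ and $\nu(h,x)<\nu'<1$. The function $S(z,\rho)=\sup_{B(z,\rho)}\varphi_h$ is continuous, and convex in $\log\rho^2$. So its slope is at most $\nu'$ for $z$ near $x$ and $\rho$ small. The functions $\varphi_h(z+\rho\,\cdot)-S(z,\rho)$ form a relatively compact family on $B_3$. The slope bound passes to their limits, whose Lelong numbers on $\overline B_1$ are therefore at most $\nu'$. Lemma \ref{lem Skoda} gives
\[
\int_{B(z,\rho)}e^{-\varphi_h}dV\le C\rho^{2n}e^{-S(z,\rho)}\le C\rho^{2n-2\nu'}.
\]
Summing over dyadic shells gives \eqref{M} for $3\gamma<1-\nu'$.
\end{proof}

\subsection{The curvature of an integral}
Let $K(t)$ be a smooth Hermitian matrix function, with subscripts denoting derivatives in $t$. For vectors $u_j,b\in\CC^r$ put
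\[
\calN_K(u,b)=-\sum u_k^*K_{j\bar k}u_j+2\re\Big(b^*\sum K_ju_j\Big)-b^*Kb.
\]
This expression is linear in $K$. If $K>0$, its maximum over $b$ is the Nakano curvature form of $K$ at $u=(u_j)$. With $\Gamma=K^{-1}$, that form equals
\begin{equation}\label{dual}
\sum(Ku_k)^*\big(\Gamma_{j\bar k}-\Gamma_j\Gamma^{-1}\Gamma_{\bar k}\big)(Ku_j).
\end{equation}
For a holomorphic function $a$ without zeros, the product rule gives
\begin{equation}\label{twist}
\calN_{|a|^2K}(u,b)=|a|^2\calN_K\Big(u,\,b-\sum a_ju_j/a\Big).
\end{equation}

\begin{lemma}\label{lem curv}
Let $\mu$ be a semi-positive matrix-valued measure in a variable $w$. Let $\psi(w,t)$ be smooth and plurisubharmonic, strictly so in $w$. Let $e(w,t)$ be a holomorphic matrix with $e(\cdot,t_0)=I$. Suppose that $K(t)=\int e^*\,d\mu\,e\,\exp(-\psi)$ can be differentiated twice under the integral. Put $v=\sum(e_j-\psi_j)u_j$. Then at $t_0$
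\[
\calN_K(u,b)\ge\|\dbar_wv\|^2-\|v-b\|^2,
\]
where the norms are those of $L^2(e^{-\psi}\mu)$ and forms are measured by $i\ddbar_w\psi$.
\end{lemma}

\begin{proof}
Differentiation gives $\calN_K(u,b)=\int\sum\psi_{j\bar k}e^{-\psi}\,u_k^*\,d\mu\,u_j-\|v-b\|^2$. We have $\dbar_wv=-\sum\psi_{j\bar w_l}u_j\,d\bar w_l$. So the integral is at least $\|\dbar_wv\|^2$, because the Schur complement of the $w$-block in the complex Hessian of $\psi$ is semi-positive.
\end{proof}

\section{Preservation of the optimal $L^2$-estimate property under a slowly decaying convolution}\label{s3}

Let $E$ be a bundle over $D\subset\CC^n$ with a holomorphic family of maps $e(w,z):E_z\to E_w$ such that $e(z,z)=\mathrm{Id}$. For a trivial bundle take $e=I$. Let $f\not\equiv0$ be holomorphic. Let $h$ be a measurable metric that is locally bounded below by a smooth one and satisfies \eqref{P} and \eqref{M} locally.

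Fix $U\Subset D$ and a smooth reference metric. After a dilation, we may assume for all $z\in\overline U$ that $B(z,2)\Subset D$, that $e(\cdot,z)$ is invertible there, and that \eqref{P} and \eqref{M} hold on $B(z,1)$, with uniform $\gamma$ and a uniform bound. We may also assume $|f|\le1$ on these balls. For $t=(z,\eps)\in U\times\CC^*$ put
\[
s=|w-z|^2+|\eps|^2,\qquad\psi=(n+\gamma)\log s+s^\gamma,
\]
\[
|v|^2_{K(t)}=\int\chi(w-z)\,|f(w)e(w,z)v|_h^2\,e^{-\psi}dV(w).
\]
The weight $\psi$ is plurisubharmonic in $(w,t)$, and its complex Hessian in $w$ is at least $\gamma^2s^{\gamma-1}$. Constants below do not depend on $t$.

Fix $z\in U$ with $d:=|f(z)|>0$. Trivialize $E$ over $B=B(z,1)$ by $e(\cdot,z)$ and an orthonormal basis of $E_z$. We use the norms of $L^2(B,he^{-\psi})$.

\begin{lemma}\label{lem loc}
There are constants $C,C_1,N$ such that the following holds with $\delta=d^N/C_1$ and $0<|\eps|\le\delta$. If $\phi_0$ is smooth on $\overline B$ and $\phi=f\phi_0$ is orthogonal to $f\CC^r$, then
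\[
\|\phi\|^2\le\|\dbar\phi\|^2+C\delta^{-C}S^2,\qquad S=\sup_{\delta/2\le|w-z|\le1}(|\phi_0|+|\dbar\phi_0|).
\]
\end{lemma}

\begin{proof}
Take $z=0$ and let $\Pi$ be the Bergman projection. By \eqref{P}, the Hermitian form
\[
Q(\phi,\eta)=\inner{\dbar\phi,\dbar\eta}-\inner{\phi-\Pi\phi,\eta}
\]
is semi-positive on sections that are smooth on $\overline B$ and have finite norms. Put
\[
F=\Pi\phi,\qquad G=F-fF(0)/f(0),\qquad\chi_\delta=\chi(\cdot/\delta).
\]
Since $he^{-\psi}\ge cI$, Cauchy's estimates give $|F(0)|\le C\|F\|$, and $|G(w)|\le Cd^{-1}|w|\|F\|$ on $B_{1/2}$. If $\delta/d$ is small, then $|f|\ge d/2$ on $B_\delta$. Also $|\dbar\chi_\delta|_\psi^2\le C\delta^{-2\gamma}$ and $e^{-\psi}\le|w|^{-2n-2\gamma}$. So \eqref{M} gives
\[
\|\chi_\delta G\|^2+\|G\,\dbar\chi_\delta\|^2\le Cd^{-4}\delta^{2\gamma}\|F\|^2\le\tfrac1{16}\|F\|^2
\]
for suitable $N$ and $C_1$. Moreover $\|(1-\chi_\delta)G\|\le C\delta^{-C}\|F\|$.

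By the orthogonality assumption, $\|F\|^2=\inner{\phi,F}=\inner{\phi,G}$. Hence
\[
\|F\|^2=\inner{\phi,(1-\chi_\delta)G}+\inner{\dbar\phi,G\,\dbar\chi_\delta}+\inner{F,\chi_\delta G}-Q(\phi,\chi_\delta G).
\]
The first two terms involve only the region $|w|\ge\delta/2$. The Cauchy--Schwarz inequality for $Q$ now yields
\[
\|F\|\le C\delta^{-C}S+\tfrac14\|F\|+\tfrac14Q(\phi,\phi)^{1/2}.
\]
Thus $\|F\|^2\le Q(\phi,\phi)+C\delta^{-C}S^2$. Since $Q(\phi,\phi)=\|\dbar\phi\|^2-\|\phi\|^2+\|F\|^2$, this is the claim.
\end{proof}

\begin{theorem}\label{thm conv}
On $U\setminus\{f=0\}$ there is an increasing sequence of smooth Nakano positive metrics converging to $h$ almost everywhere. If $h$ is Griffiths semi-positive, it converges everywhere.
\end{theorem}

\begin{proof}
Fix $t_0=(z,\eps)$ as in Lemma \ref{lem loc}. Near $t_0$, the metric $K$ differs from the same integral over the fixed ball $B$, without the cutoff, by a matrix function of bounded $C^2$ norm. Apply Lemma \ref{lem curv} to the latter integral, with $\mu=|f|^2h\,dV$. Given $u$, choose $b$ with $f(v-b)\perp f\CC^r$. Lemma \ref{lem loc} with $\phi_0=v-b$ gives
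\begin{equation}\label{almost}
\calN_K(u,b)\ge-Cd^{-N_1}(|u|^2+|b|^2)
\end{equation}
for some constant $N_1$.

Let $k$ be the reference metric multiplied by $e^{C|t|^2}$, with $C$ so large that $k$ is strictly Nakano negative on $\overline U\times\{|\eps|\le1\}$. Then $\calN_k(u,b)\le-c(|u|^2+|b|^2)$ for all $u,b$. By \eqref{twist},
\[
\calN_{|f|^{-2m}k}(u,b)\le-c_md^{2-2m}(|u|^2+|b|^2).
\]
Take an integer $m$ with $2m-2\ge N_1$, and then $\Lambda$ large. By \eqref{almost} and linearity, $K-\Lambda|f|^{-2m}k$ is Nakano positive at every point with $0<|\eps|\le\delta$ at which it is positive definite.

Choose an integer $l\ge N$ with $\gamma l\ge m+1$. Substitute $\eps=\tau f(z)^l$ and set
\[
H(z,\tau)=\frac{|\eps|^{2\gamma}}{a|f(z)|^2}\big(K-\Lambda|f|^{-2m}k\big),\qquad a=\int_{\CC^n}\frac{dV(y)}{(1+|y|^2)^{n+\gamma}}.
\]
Integration over $B(z,|\eps|/2)$ shows that $K\ge cd^2|\eps|^{-2\gamma}I$. The subtracted term contributes $O(|\tau|^{2\gamma})$ to $H$. So $H\ge cI$ for $0<|\tau|<\tau_0$, with $\tau_0$ independent of $z$. The scalar factor has pluriharmonic logarithm. Hence $H$ is Nakano positive on $(U\setminus\{f=0\})\times\{0<|\tau|<\tau_0\}$.

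For a local holomorphic section $\xi(z)$ of $E^*$, the function $|\xi|^2_{H^*}$ is plurisubharmonic, radial in $\tau$, and bounded as $\tau\to0$. It therefore decreases to a plurisubharmonic function as $|\tau|\searrow0$. The normalized kernel is an approximate identity with an integrable radially decreasing majorant, so $H\to h$ at the Lebesgue points of $h$. Finally, two plurisubharmonic functions that agree almost everywhere are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The multiplier ideal sheaves $\mathcal I(p\varphi_h)$ are coherent and nonzero, so they have nonzero sections on a Stein manifold. Thus Lemma \ref{lem M} and Theorem \ref{thm conv} prove (2) on small coordinate balls.

Embed $X$ in some $\CC^{n'}$, and take a holomorphic retraction $\pi:D\to X$ of a neighborhood such that $\pi$ is a submersion. Pulling back the local approximations and using Lemma \ref{lem IM}, we see that $\pi^*h$ is Nakano semi-positive. By Cartan's Theorem B, the identity on the diagonal of $X\times X$ extends to a holomorphic family $e(w,z):E_z\to E_w$, which we pull back to $D\times D$.

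Now apply Theorem \ref{thm conv} to $\pi^*h$ on a neighborhood of $\overline U$ in $D$, and restrict to $X$. For (1), work on the open set $\pi^{-1}\{\nu(h,\cdot)<1\}$ with $f=1$. For (2), use $f\circ\pi$, where $f$ is a nonzero section of $\mathcal I(2n'\varphi_h)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Theorem \ref{A}(2) supplies the approximations required in \cite{IM}, with no loss of positivity. The converse is \cite[Theorem 1.2]{IM}. The remaining statements follow from Theorem \ref{A}(2) and Lemma \ref{lem IM}, since tensor products preserve Griffiths semi-positivity, smooth Nakano positivity and monotone convergence.
\end{proof}

\section{Sharpness of the bound on the Lelong numbers}\label{s4}

\begin{proof}[Proof of Theorem \ref{B}]
We have $h^{-1}=AA^*$ with $A=\left(\begin{smallmatrix}w&0\\z&1\end{smallmatrix}\right)$. So $h$ is Griffiths semi-positive and is flat on $\{w\ne0\}$. By Lemma \ref{lem IM} it is Nakano semi-positive.

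Suppose that an approximation exists. Multiplying by $e^{-C_0(|z|^2+|w|^2)}$ makes it Nakano semi-positive. The substitution $(w,v_1)\mapsto(\delta w,\delta v_1)$ preserves $h$. Letting $\delta\to0$ and using Dini's theorem, we obtain smooth Nakano semi-positive metrics $h_j$ near $\{|z|\le2\rho,\ |w|\le1\}$ with
\[
0\le h_j^{-1}-e^{C_0|z|^2}AA^*\le\eps_jI,\qquad\eps_j\to0.
\]
We may assume $8C_0\rho^2\le1/4$. On $\{w\ne0\}$ let $k_j$ be the matrix of $h_j$ in the frame $(we_1,e_2)$, and let $G_j=k_j^{-1}$. Then
\[
G_j\ge G:=e^{C_0|z|^2}\begin{pmatrix}1&\bar z\\z&1+|z|^2\end{pmatrix},\qquad(G_j-G)_{22}\le\eps_j.
\]
In particular $k_j\le CI$. Write $G^{-1}=k'+k''$, where
\[
|v|_{k'}^2=\frac{|v_2|^2}{G_{22}},\qquad|v|^2_{k''}=\frac{G_{22}}{\det G}\Big|v_1-\frac{G_{12}}{G_{22}}v_2\Big|^2.
\]
Put $\lambda_j=\det G/\det G_j\in(0,1]$. Since $G_j-G\ge0$, we have
\[
\lambda_j|(G_j-G)_{12}|^2\le\eps_j\lambda_j(G_j)_{11}=\eps_j(k_j)_{22}\det G\le C\eps_j.
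\]
Decomposing $k_j$ in the same way, we obtain, uniformly,
\begin{equation}\label{kj}
k_j=k'+\lambda_jk''+o(1),\quad(k_j)_{11}\asymp\lambda_j,\quad|(k_j)_{12}|\le C\lambda_j+o(1)\lambda_j^{1/2}.
\end{equation}

\medskip\noindent\textit{Step 1. Choice of scale.}
The function $\Phi_j=\log\det G_j=\varphi_{h_j}-\log|w|^2$ is plurisubharmonic on $\{w\neq0\}$. Let $M_j(z,t)$ be its maximum on the circle $|w|^2=e^{-t}$. This is convex in $t\ge0$, and $M_j-t$ is nonincreasing and bounded below. Also $M_j(z,0)=2C_0|z|^2+o(1)\le1/2$. So $M_j(z,t)=1$ has a unique solution $t_j(z)>0$, which is continuous in $z$.

The function $t_j$ is superharmonic. Indeed, if $p$ is the harmonic extension of $t_j$ from the boundary of a disc, then $M_j(z,p(z))$ is subharmonic, hence at most $1$, so $p\le t_j$. Let $T_j=\min_{|z|\le\rho}t_j$. Then $T_j\to\infty$, because $\Phi_j\to2C_0|z|^2$ locally uniformly on $\{w\ne0\}$. By convexity,
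\begin{equation}\label{low}
\lambda_j\ge e^{-s-o(1)}\quad\text{for }|z|\le\rho,\ |w|^2=e^{-sT_j},\ 0\le s\le1.
\end{equation}
Pass to a subsequence such that the averages of $\lambda_j$ over these circles have a weak-$*$ limit $\lambda(z,s)$ on $\{|z|<\rho,\ s>0\}$. Then $0\le\lambda\le1$, and $\lambda\ge e^{-s}$ for $s<1$.

We claim that $\lambda\not\equiv1$. The mean value inequality at a minimum point of $t_j$ shows that $t_j\le8T_j$ on a subset of $\{|z|<\rho\}$ of area at least $\pi\rho^2/8$. For such $z$ and $t\ge80T_j$, convexity gives $M_j(z,t)\ge5$. Let $w_0$ be a point where this maximum is attained. On the disc $|w-w_0|<|w_0|/2$ we have $\Phi_j\le M_j(z,t)+\log4$. By the mean value inequality, $\Phi_j\ge M_j(z,t)-\log4$ on at least half of that disc. Thus $\lambda_j\le1/2$ on a fixed proportion of every annulus $|t+\log|w|^2|<2$ with $t\ge80T_j$. This proves the claim.

\medskip\noindent\textit{Step 2. The limit satisfies \eqref{P}.}
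On $\Omega=\{|z|<\rho,\ 0<\re\tau<1/2\}$ define
\[
\ell(z,\tau)=\int_0^\infty\lambda(z,\re\tau+s)e^{-s}ds,\qquad K=k'+\ell k''.
\]
Then $cI\le K\le CI$. Let $d\beta_j=(\pi T_j)^{-1}|w|^{2/T_j-2}dV(w)$ on the unit disc. This is a probability measure under which $s=-T_j^{-1}\log|w|^2$ has law $e^{-s}ds$. In this step $k_j$ and $\lambda_j$ are evaluated at $(z,e^{-T_j\tau/2}w)$. By \eqref{kj}, $K_j:=\int k_j\,d\beta_j\to K$ weak-$*$.

Let $B\Subset\Omega$, $\phi$ and $\psi$ be as in \eqref{P}. Apply H\"ormander's estimate on $B\times\{0<|w|<1\}$, noting that $\dbar\phi$ has no $d\bar w$ component. We get holomorphic $F_j$ with
\begin{equation}\label{Hj}
\int_B\!\int|\phi-F_j|^2_{k_j}e^{-\psi}d\beta_j\,dV\le\int_B|\dbar\phi|^2_{\psi,K_j}e^{-\psi}dV.
\end{equation}
Since $k_j\ge c_j\diag(|w|^2,1)$, the Laurent expansion in $w$ is $F_j=F_j^-+F_j^0+F_j^+$. Here $F_j^-=a_j(z,\tau)w^{-1}e_1$, the term $F_j^0$ is independent of $w$, and $F_j^+$ contains only positive powers.

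On $\{s<1/2\}$ we have $k_j\ge cI$ by \eqref{kj} and \eqref{low}. Also, the set $\{s>\delta\}$ carries at most a fraction $e^{-\delta T_j}$ of $\int|F_j^+|^2d\beta_j$. Parseval's formula therefore shows that $F_j^0$ and $F_j^+$ are bounded in $L^2(d\beta_j\,dV)$, and that $\iint|F_j^+|\to0$. It follows that $\iint\lambda_j|F_j^-|^2\le C$. For each $(z,\tau)$ the set $\{\delta\le|F_j^-|\le1/\delta\}$ has $\beta_j$-measure $O_\delta(1/T_j)$. Its complement contributes $O(\delta)$ to $\iint\lambda_j|F_j^-|$. Hence this integral also tends to $0$.

Along a subsequence, $F_j^0\to F$ locally uniformly. By \eqref{kj}, the integral of $\inner{F_j^-+F_j^+,\phi-F_j^0}_{k_j}e^{-\psi}$ over any compact part of $B$ tends to $0$. Passing to the limit in \eqref{Hj} and exhausting $B$ gives \eqref{P} for $K$.

\medskip\noindent\textit{Step 3. Rigidity.}
As $K$ is bounded, Theorem \ref{thm conv} applies with $f=1$. Locally, $K$ is thus the almost everywhere limit of smooth Nakano positive metrics that are uniformly bounded above and below. Let $\Gamma$ be the inverse of one of them. Put
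\[
R_{a\bar b}=\dbar_b(\Gamma_a\Gamma^{-1})\Gamma=\Gamma_{a\bar b}-\Gamma_a\Gamma^{-1}\Gamma_{\bar b}.
\]
By \eqref{dual}, $|\xi R_{z\bar\tau}\eta^*|^2\le(\xi R_{\tau\bar\tau}\xi^*)(\eta R_{z\bar z}\eta^*)$ for all row vectors $\xi,\eta$. For $\xi=(0,1)$ this gives
\begin{equation}\label{CS}
|\dbar_\tau(\xi\Gamma_z\Gamma^{-1})|^2\le C\,(\Gamma_{22})_{\tau\bar\tau}\,(\tr\Gamma)_{z\bar z}.
\end{equation}

The matrix $K^{-1}$ has the same second row as $G$, and its determinant is $\det G/\ell$. Along the approximation, the nonnegative factor $(\Gamma_{22})_{\tau\bar\tau}$ therefore tends to $0$ in $L^1_\loc$, while $(\tr\Gamma)_{z\bar z}$ stays bounded in $L^1_\loc$. The entries of $\Gamma$ are combinations of uniformly bounded plurisubharmonic functions, so they converge weakly in $W^{1,2}_\loc$. By \eqref{CS}, $\xi G_zK$ is holomorphic in $\tau$. Its first entry is
\[
\frac{\ell}{\det G}\,(G_{22}\,\partial_zG_{21}-G_{21}\,\partial_zG_{22})=\ell.
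\]
So $\ell$ is independent of $s=\re\tau\in(0,1/2)$. Since $\partial_s\ell=\ell-\lambda$, we get $\ell=\lambda\ge e^{-s}$ there. Letting $s\to0$ gives $\ell=1$. Hence $\lambda\equiv1$, contradicting Step 1.
\end{proof}

\section{Solution to Question \ref{Q} for non-monotone approximations}\label{s5}

In this section $h$ is the metric of Theorem \ref{C}. Its mass concentrates near the quadric $\{\det Z=0\}$. We show that a smooth approximation would produce a positively curved measure on a quadric with an impossible growth rate.

\subsection{The metric}

\begin{lemma}\label{lem ex}
The metric $h$ is Nakano semi-positive near $0$, and for small $\rho$
\[
\int_{B_\rho}h\,dV\asymp\rho^{2.5}I,\qquad\int_{B_\rho}\tr(Z^*hZ)\,dV\le C\rho^{5.75}.
\]
\end{lemma}

\begin{proof}
Griffiths semi-positivity is clear from the formula for $h^{-1}$. By Lemma \ref{lem IM} it suffices to compute the curvature at $Z_0\ne0$. Since $h(UZU^T)=Uh(Z)U^*$ for unitary $U$, we may assume $Z_0=\diag(s_1,s_2)$ with $s_1\ge s_2\ge0$.

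Let $\omega$ be the Levi form of $\log|Z|^2$. Near $Z_0$ write $|Z|^{22}=|\zeta|^2e^q$, where $\zeta$ is holomorphic and the Taylor series of $q$ starts with its Levi form $11\omega$. Put $W=Z/\zeta$, so that $P=|\zeta|^2(WW^*+e^qI)$. At $Z_0$ set
\[
a_\alpha=\frac{|Z|^{22}}{|Z|^{22}+s_\alpha^2},\qquad\theta_{\alpha i}=\sqrt{a_\alpha a_i}\,dW_{\alpha i}.
\]
Let $\hat e_\alpha$ be the normalized standard basis. By \eqref{dual}, the Nakano form of $P^{-1}$ on $X_1\otimes\hat e_1+X_2\otimes\hat e_2$ is
\[
\sum_{i,\alpha,\beta}\theta_{\beta i}(X_\alpha)\overline{\theta_{\alpha i}(X_\beta)}+11\sum_\alpha a_\alpha\omega(X_\alpha).
\]
In particular, the Levi form of $\log\det P$ is at least $|\theta_{22}|^2$. Up to a positive factor, the Nakano form of $h$ is thus at least
\[
|X_1|^2+|X_2|^2+\tfrac1{16}|\theta_{22}(X_1)|^2+11a_2\omega(X_2)-2\sum_i|\theta_{2i}(X_1)||\theta_{1i}(X_2)|.
\]
We have $|dW|\le C|Z|^{-11}$ and $a_1\le C|Z|^{20}$. So $|\theta_{11}|\le C|Z|^9$ and $|\theta_{12}|=|\theta_{21}|\le C|Z|^{-1}$. Near $0$, the term $i=1$ is absorbed by $|X_1|^2+|X_2|^2$. If $s_2\ge s_1/2$, then $|\theta_{22}|\le C|Z|^9$, and so is the term $i=2$. If $s_2\le s_1/2$, the inequality $\omega\ge2|dZ_{12}|^2/|Z|^2$ gives
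\[
|\theta_{12}|^2\le a_2|dZ_{12}|^2/s_1^2\le\tfrac58a_2\omega.
\]
The term $i=2$ is then at most $\frac1{16}|\theta_{22}(X_1)|^2+10a_2\omega(X_2)$. This proves positivity.

By symmetry, $\int_{B_\rho}h\,dV$ is a scalar matrix. We have $\det P\asymp|\det Z|^2+|Z|^{24}$ and $\tr h\asymp|Z|^2(\det P)^{-17/16}$. Since $\det$ is a submersion away from $0$,
\[
\int_{B_{2\rho}\setminus B_\rho}\tr h\,dV\asymp\rho^{15/4}\int_{B_2\setminus B_1}\frac{dV}{(|\det Z|^2+\rho^{20})^{17/16}}\asymp\rho^{15/4-5/4}.
\]
The last estimate of the lemma follows from $Z^*hZ\le|\det Z|^{-1/8}I$.
\end{proof}

\subsection{Locating the singular point}
From now on, suppose that $h_j$ are smooth Nakano semi-positive metrics near a small closed ball $\overline B$ centered at $0$, with $h_j^{-1}\to h^{-1}$ in $L^1_\loc$. We pass to subsequences freely. Then $h_j\ge cI$ on $B$, $h_j\to h$ almost everywhere, and $\varphi_{h_j}\to\varphi_h$ in $L^1_\loc$. Lemma \ref{lem Skoda}, applied to $2\varphi_{h_j}$, shows that $h_j\to h$ in $L^1(B\setminus B_\rho)$ for every $\rho>0$.

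The next lemma is a stability statement in the spirit of Demailly--Koll\'ar \cite{DK}.

\begin{lemma}\label{lem stab}
Let $f$ be a polynomial section with $\int_{B_\rho}|f|^2_h\,dV=O(\rho^p)$. Let $0<q<p$ and $\eps>0$. There is a constant $C$ such that, for all large $j$ and all $x$ in a fixed neighborhood of $0$, some holomorphic $F$ satisfies
\[
\int_B|F-f|^2dV\le\eps,\qquad\int_B|F|^2_{h_j}|Z-x|^{-q}dV\le C.
\]
\end{lemma}

\begin{proof}
Take $0<2\gamma<p-q$ and $|x|\le\rho/4$. Apply H\"ormander's estimate for $h_j$ with
\[
\phi=(1-\chi(Z/\rho))f,\qquad\psi=q\log|Z-x|+\gamma\log(|Z|^2+\rho^2).
\]
For large $j$, the right side of \eqref{P} is at most $C\rho^{p-q-2\gamma}$, with $C$ independent of $\rho$. Both claims follow once $\rho$ is fixed small enough.
\end{proof}

Apply this to $e_1,e_2$ with $q=2.4$. The resulting sections form a frame close to the standard one near $0$. So there is a smaller ball $B'$ centered at $0$ such that
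\begin{equation}\label{budget}
m_j(x,\rho):=\int_{B(x,\rho)\cap B'}\tr h_j\,dV\le C\rho^{2.4}\qquad(x\in\CC^3,\ \rho>0).
\end{equation}

\begin{lemma}\label{lem center}
For every small $\eps>0$ there are points $x_j\to0$ and holomorphic $2\times2$ matrices $A_j$ on $B$ with
\[
\|A_j-Z\|^2_{L^2(B)}\le2\eps,\quad\int_B\frac{\tr(A_j^*h_jA_j)}{|Z-x_j|^{5.5}}\,dV\le C,\quad d(\det A_j)(x_j)=0.
\]
\end{lemma}

\begin{proof}
Let $I_{j,x}(A)$ be the integral in the statement, with center $x$. By Lemmas \ref{lem ex} and \ref{lem stab}, for $x$ near $0$ and $j$ large, some $A$ has $\|A-Z\|^2\le\eps$ and $I_{j,x}(A)\le C_\eps$. Let $A_{j,x}$ minimize $\|A-Z\|^2+\eps C_\eps^{-1}I_{j,x}(A)$. It satisfies the first two bounds. Since $h_j$ is smooth and $5.5<6$, the quadratic form $I_{j,x}$ on the Bergman space is bounded and norm-continuous in $x$. So $A_{j,x}$ is continuous in $x$.

The quadratic form $\det Z$ is nondegenerate. For small $\eps$, the function $\det A_{j,x}$ therefore has a unique critical point $p_j(x)$ in $\frac12B$. This point is continuous in $x$, and $|p_j(x)|\le C|A_{j,x}(0)|$.

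Fix a small $\rho$, and let $A$ be any limit of the $A_{j,x}$ with $j\to\infty$ and $|x|\le\rho$. Fatou's lemma gives $\int_{B_\rho}\tr(A^*hA)\,dV\le C\rho^{5.5}$. Since $h(e^{i\theta}Z)=h(Z)$, averaging over circles bounds this integral below by $c\rho^{2.5}|A(0)|^2$. Hence
\[
\limsup_{j\to\infty}\sup_{|x|\le\rho}|p_j(x)|\le C\rho^{3/2}<\rho.
\]
By Brouwer's theorem, $p_j$ has a fixed point in $\overline B_\rho$ for large $j$. Now let $\rho\to0$ diagonally.
\end{proof}

\subsection{Rescaling}
Let $(y_j,\rho_j)$ maximize
\[
m_j(x,\rho)\,\rho^{-2.1}(\rho+|x-x_j|)^{-1.1}\qquad(x\in\CC^3,\ \rho>0).
\]
The maximum exists because $h_j$ is bounded on $B'$. It tends to infinity, since $\liminf m_j(x_j,\rho)\ge c\rho^{2.5}$ for small $\rho$. By \eqref{budget}, $\rho_j\to0$ and $y_j\to0$, and $m_j:=m_j(y_j,\rho_j)$ satisfies
\begin{equation}\label{mj}
\rho_j^{3.2}\le m_j\le C\rho_j^{2.4}.
\end{equation}
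Let $\mu_j$ be the image of $m_j^{-1}h_j\,dV|_{B'}$ under $z=(Z-y_j)/\rho_j$. Put $\sigma_j=\tr\mu_j$ and $b_j=(x_j-y_j)/\rho_j$. Then $\sigma_j(B_1)=1$, and maximality gives
\begin{equation}\label{growth}
\sigma_j(B(x,R))\le R^{2.1}\Big(\frac{R+|x-b_j|}{1+|b_j|}\Big)^{1.1}\le R^{2.1}(1+R+|x|)^{1.1}.
\end{equation}
So $\mu_j$ converges weakly to a measure $\mu\ne0$. Its trace $\sigma$ charges no set of Hausdorff dimension at most $2$.

\begin{lemma}\label{lem Poincare}
Let $\psi=2.15\log(1+|z|^2)+O(1)$ be smooth and strictly plurisubharmonic on $\CC^3$. Consider a finite-dimensional space of smooth sections $\phi$ for which $|\phi|$ and $|\dbar\phi|_\psi$ are bounded. Suppose that $\phi_j\to\phi$ in this space, and that $\phi_j$ is orthogonal to the constants in $L^2(e^{-\psi}\mu_j)$. Then $\|\phi\|\le\|\dbar\phi\|$ in $L^2(e^{-\psi}\mu)$.
\end{lemma}

\begin{proof}
Write $\|\cdot\|_j$ for the norm of $L^2(e^{-\psi}\mu_j)$. By \eqref{growth}, $\int(1+|z|)e^{-\psi}d\sigma_j\le C$. So $\|\phi_j\|_j\to\|\phi\|$ and $\|\dbar\phi_j\|_j\to\|\dbar\phi\|$. H\"ormander's estimate on the rescaled ball gives holomorphic $F_j$ with $\|\phi_j-F_j\|_j\le\|\dbar\phi_j\|_j$. In particular $\|F_j\|_j\le C$. In the original coordinates, \eqref{mj} then gives
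\[
\int_{B'}|F_j|^2dV\le Cm_j\rho_j^{-4.3}\le C\rho_j^{-1.9}.
\]
By Cauchy's estimates, $|F_j(z)-F_j(0)|\le C\rho_j^{0.05}|z|$ for $|z|\le c/\rho_j$. On the region $|z|>c/\rho_j$ we have $|F_j(0)|\le C\rho_j^{0.05}|z|$, and the norm of $\phi_j$ over this region tends to $0$. Therefore
\[
\inner{\phi_j,F_j}_j=\inner{\phi_j,F_j-F_j(0)}_j\to0.
\]
It follows that $\|\phi_j\|_j^2\le\|\phi_j\|_j\|\dbar\phi_j\|_j+o(1)$.
\end{proof}

\begin{lemma}\label{lem lower}
If $v^*\mu v\ne0$, then $v^*\mu(B_R)v\ge cR^{2.2}$ for large $R$, locally uniformly in $v$.
\end{lemma}

\begin{proof}
The measure $v^*\mu v$ charges no complex line. So on some ball its $L^2$ norm is definite on a three-dimensional space of affine functions. This remains true for nearby $v$. Take
\[
\psi=2.1\log(1+|z|^2)+0.05\log(1+|z|^2/R^2).
\]
The constants have dimension two. So we can choose $p_j$ of norm one in our space such that $\phi_j=\chi(z/R)p_jv$ is orthogonal to them. Lemma \ref{lem Poincare} gives $c\le CR^{2-4.2}\,v^*\mu(B_R)v$.
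\end{proof}

If $|b_j|\to\infty$, then \eqref{growth} gives $\sigma(B_R)\le R^{2.1}$, contradicting Lemma \ref{lem lower}. So $b_j$ is bounded, and we recenter the rescaling at $x_j$. The last two lemmas remain valid with the same proofs, and now
\begin{equation}\label{vertex}
\sigma(B_R)\le CR^{3.2}\qquad\text{for all }R>0.
\end{equation}

Write $\tilde A_j(z)=\rho_j^{-1}A_j(x_j+\rho_jz)=C_j+L_jz+o(1)$. Here $L_j\to L$, and $L$ is close to the inclusion of the symmetric matrices. By Lemma \ref{lem center} and \eqref{mj},
\[
\int_{B_R}\tr(\tilde A_j^*\,d\mu_j\,\tilde A_j)\le C_R\,\rho_j^{5.5-2-3.2}\to0.
\]
Because $x_j$ is a critical point, $C_j$ is orthogonal to $L_j(\CC^3)$ for the bilinear form that polarizes $\det$. The orthogonal complement of the symmetric matrices is spanned by $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. So for small $\eps$, that of $L(\CC^3)$ is spanned by an invertible matrix $J'$.

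If $|C_j|\to\infty$, division by $|C_j|$ gives $J'^*\mu J'=0$, which is absurd. Hence $\mu\cdot(tJ'+Lz)=0$ for some $t\in\CC$. Right multiplication by $J'^{-1}J$ rescales the bilinear form, so it maps $L(\CC^3)$ onto the symmetric matrices. After a linear change of the variable $z$, we therefore have
\begin{equation}\label{rel}
\mu\cdot(z+tJ)=0.
\end{equation}
Thus $\mu$ is carried by the regular part $Y$ of the quadric $\{\det z+t^2=0\}$. There it is a multiple of $\xi^*\xi$, where $\xi\ne0$ is a row vector with $\xi(z+tJ)=0$. For $v\ne0$, the subset $\{\xi v=0\}$ of $Y$ lies in a line, so $v^*\mu v\neq0$. By Lemma \ref{lem lower},
\begin{equation}\label{infty}
\mu(B_R)\ge cR^{2.2}I\qquad\text{for large }R.
\end{equation}

\subsection{Proof of Theorem \ref{C}}
Let $y\mapsto p(y)$ be a local holomorphic parametrization of $Y$, and choose $\xi(y)$ holomorphic. Write $\mu=\xi^*\xi\,\sigma'$. Let $f$ be the density of the absolutely continuous part of $\sigma'$ with respect to $dV(y)$. We first show that $-\log f$ is plurisubharmonic, up to a null set.

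Fix $L\in GL_3(\CC)$ and set
\[
K(p,\eps)=\int\big(|L(z-p)|^2+|\eps|^2\big)^{-2.15}d\mu(z),\qquad(p,\eps)\in\CC^3\times\CC^*.
\]
This is positive definite by \eqref{infty}. Hence the projections of a bounded smooth section onto the constants, taken with respect to $\mu_j$, converge to the projection taken with respect to $\mu$. Lemmas \ref{lem curv} and \ref{lem Poincare} then show that $K$ is Nakano semi-positive. So
\[
u(y,\eps)=\log\big(\xi(y)K(p(y),\eps)^{-1}\xi(y)^*\big)=-\log\min\{v^*Kv:\xi(y)v=1\}
\]
is plurisubharmonic, and convex in $\log|\eps|$.

Locally $K\ge cI$ for $|\eps|\le1$. So if $\xi(y)v=1$ and $v^*Kv=O(|\eps|^{-0.3})$, then $|v|=O(|\eps|^{-0.15})$, and $\xi(y')v=1+o(1)$ for $|y'-y|=O(|\eps|)$. This has two consequences. First, at every point where $\sigma'$ has positive lower density with respect to $dV(y)$, and hence $\sigma$-almost everywhere,
\begin{equation}\label{slope}
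u(y,\eps)\le0.3\log|\eps|+O(1)\qquad(\eps\to0).
\end{equation}
Second, using a fixed $v$ for the upper bound, at the Lebesgue points of $\sigma'$ we have
\begin{equation}\label{density}
\lim_{\eps\to0}|\eps|^{0.3}e^{-u(y,\eps)}=\frac{c_0f(y)}{a_L(y)},\qquad a_L=|L\partial_1p\wedge L\partial_2p|^2,
\end{equation}
where $c_0=\int_{\CC^2}(1+|y|^2)^{-2.15}dV$.

For $\beta<0.3$, Kiselman's minimum principle \cite{Kis} shows that $\inf_{0<|\eps|<1}(u-\beta\log|\eps|)$ is plurisubharmonic or identically $-\infty$. By \eqref{slope} it equals $-\infty$ $\sigma$-almost everywhere. Polar subsets of $Y$ have Hausdorff dimension at most $2$, so they are $\sigma$-null. As $Y$ is connected, the infimum is identically $-\infty$ in every chart. By convexity, $u-0.3\log|\eps|$ is nondecreasing in $|\eps|$ for every $y$.

Its limit as $\eps\to0$ is plurisubharmonic. By \eqref{density}, so is $\log a_L-\log f$, up to a null set. Let $L$ tend to a matrix of rank two that is injective on a given tangent plane of $Y$. Near the corresponding point, $\log a_L$ tends to a pluriharmonic function. Hence $-\log f$ is plurisubharmonic, up to a null set. Monotonicity also gives
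\begin{equation}\label{mono}
c_0f(y)\ge a_I(y)\,R^{0.3}e^{-u(y,R)}\qquad\text{for all }R>0\text{ and almost all }y.
\end{equation}

\medskip\noindent\textit{Case $t=0$.} Take the double cover $p(y)=yy^T$, $y\in\CC^2\setminus\{0\}$, with $\xi=(y_2,-y_1)$. The plurisubharmonic function $-\log f$ extends across $0$, so $f\ge c$ near $0$. For small $R$ we get
\[
\sigma(B_R)\ge c\int_{|y|^2<R}|y|^2dV\ge c'R^3,
\]
contradicting \eqref{vertex}.

\medskip\noindent\textit{Case $t\ne0$.} Take $\xi=(1,-y_1)$ and the chart $\CC^2\to Y$ given by
\[
z_{11}=y_1(y_1y_2-2t),\qquad z_{12}=y_1y_2-t,\qquad z_{22}=y_2.
\]
Let $|y_1|<1$ and let $R=|y_2|$ be large. Then $|p(y)|\le CR$. Also $a_I\ge cR^2$, since $dz_{12}\wedge dz_{22}=y_2\,dy_1\wedge dy_2$. By \eqref{infty}, $K(p(y),R)\ge cR^{2.2-4.3}I$. So \eqref{mono} gives $f\ge c|y_2|^{0.2}$. Thus $-\log f\to-\infty$ as $y_2\to\infty$, uniformly for $|y_1|<1$. The maximum principle in $y_2$ forces $f=+\infty$ there, although $f$ is locally integrable.

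Both cases are impossible, so the sequence $h_j$ does not exist. \qed

\end{document}
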